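\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Theo}[Lemma]{Theorem}
\newtheorem{Conj}[Lemma]{Conjecture}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\X}{\mathfrak X}
\newcommand{\B}{\mathscr B}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\ov}{\overline}
\newcommand{\step}[2]{\par\smallskip{\it $(#1)$ #2}\par\smallskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\title{\vspace{-1cm}\hfill{\normalsize MSC 20D20}\\ \vspace{1cm}
{\bf On the number of classes of $\pi$-maximal subgroups of given order}}
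\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every set $\pi$ of primes, the $\pi$-maximal subgroups of
order at most $n$ in a finite group fall into at most $n^c$ conjugacy classes,
where $c$ is an absolute constant. We also show that the order of any one
$\pi$-maximal subgroup bounds the total number of classes of solvable
$\pi$-maximal subgroups.
\end{abstract}

\section*{Introduction}

For a set $\pi$ of primes, $\pi'$ stands for the complementary set, and
$|G|_\pi$ for the largest divisor of $|G|$ with all prime factors in $\pi$. A
finite group $G$ is a $\pi$-group if $|G|=|G|_\pi$. A subgroup of order
$|G|_\pi$ is a {\it $\pi$-Hall subgroup} of $G$, and a subgroup that is maximal
among the $\pi$-subgroups is {\it $\pi$-maximal}. Following Wielandt
\cite{Wie}, a nonempty class $\X$ of finite groups is {\it complete} if it is
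closed under subgroups, quotients and extensions. The $\pi$-groups, the
solvable groups and the solvable $\pi$-groups form complete classes. A subgroup
that is maximal among the subgroups belonging to $\X$ is {\it $\X$-maximal}.
Results that depend on the classification of finite simple groups are marked
(mod CFSG).

If $|\pi|=1$, the $\pi$-maximal subgroups form one conjugacy class by Sylow's
theorem. For larger $\pi$ this fails, and the theory developed from P.~Hall's
paper \cite{Hall} asks how much of it survives. Most is known about Hall
subgroups. They are conjugate if $2\notin\pi$ \cite{Gross}. Vdovin and Revin
\cite{VR08} showed how a bound on the number of their classes in simple groups
yields a conjugacy theorem for all finite groups. In the final form of that
bound \cite{RV}, the number is one of $0,1,2,3,4,9$. The conjecture of
\cite{VR08}, that conjugacy of Hall subgroups passes to their overgroups, was
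proved in \cite{VR13}.

Hall subgroups often do not exist, and Wielandt's program \cite{Wie} replaces
them by $\X$-maximal subgroups, which always do. The groups with a single class
of $\X$-maximal subgroups are classified in \cite{GRV}. For the other groups
one wants to know how many classes there can be. Two earlier results are
closest to ours. Borovik, Pyber and Shalev \cite{BPS} bounded the number of
maximal solvable subgroups of $G$ by a power of $|G|$. Liebeck, Martin and
Shalev \cite{LMS} proved that a simple group of Lie type of bounded rank has
boundedly many classes of maximal subgroups of bounded order. The first bound
grows with $G$, and the second concerns particular groups. We show that in
every finite group the failure of conjugacy is controlled by the orders of the
subgroups alone.

\begin{Theo}\label{Main} {\em (mod CFSG)}
There is an absolute constant $c$ with the following property. Let $\X$ be a
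complete class, and let $H_1,\dots,H_k$ represent the conjugacy classes of
$\X$-maximal subgroups of a finite group $G$. Then
$$\frac1{|H_1|^c}+\dots+\frac1{|H_k|^c}\le1.$$
In particular, for every $n$ the $\X$-maximal subgroups of $G$ of order at most
$n$ fall into at most $n^c$ classes.
\end{Theo}

To our knowledge, no bound depending only on $n$ was available before, even for
$\pi$-maximal subgroups. Polynomial growth does occur (Examples 1 and 2). Using
Theorem \ref{Main} we prove that a single $\X$-maximal subgroup also controls
the others, however large they are.

\begin{Theo}\label{One} {\em (mod CFSG)}
There is a function $f$ with the following property. Let $\X$ be a complete
class, and let a finite group $G$ have an $\X$-maximal subgroup of order $h$.
Then the $\X$-maximal subgroups of $G$ whose nonabelian composition factors
have order at most $s$ fall into at most $f(h,s)$ classes.
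\end{Theo}

The parameter $s$ cannot be omitted (Example 3). However, groups of odd order
are solvable, and for finite $\pi$ there are only finitely many simple
$\pi$-groups (mod CFSG). So the two theorems give

\begin{Cor}\label{PiCor}
Let $G$ be a finite group with $k$ classes of $\pi$-maximal subgroups, and let
$H$ be any one of these subgroups.

$(1)$ $k\le|G|_\pi^{\,c}$.

$(2)$ If $2\notin\pi$, then $k$ is bounded in terms of $|H|$.

$(3)$ If $\pi$ is finite, then $k$ is bounded in terms of $|H|$ and $\pi$.
\end{Cor}

In a locally finite group, finitely many pairwise nonconjugate finite
$\pi$-maximal subgroups remain $\pi$-maximal and nonconjugate in the finite
group they generate. Hence the classical conjugacy theorem for finite Sylow
$p$-subgroups has the following counterpart.

\begin{Cor}
Suppose that $\pi$ is finite or $2\notin\pi$. Then every locally finite group
has only finitely many conjugacy classes of finite $\pi$-maximal subgroups.
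\end{Cor}

The maximal subgroups of a simple group $S$ are its $\X$-maximal subgroups when
$\X$ consists of the groups with all composition factors of order less than
$|S|$. Thus the bound of \cite{LMS} quoted above can be made polynomial and
independent of the rank.

\begin{Cor}\label{MaxCor}
A finite simple group has at most $n^c$ classes of maximal subgroups of order
at most $n$.
\end{Cor}

Both theorems rest on the next statement. It is enough to count one normal
subgroup of each $\X$-maximal subgroup, because the sum in Theorem \ref{Main}
is suited to induction.

\begin{Theo}\label{Simple} {\em (mod CFSG)}
There is an absolute constant $a$ with the following property. Let $\X$ be a
complete class and $S$ a nonabelian finite simple group containing a nontrivial
$\X$-subgroup. Then there is an $\Aut(S)$-invariant set $\B(S)$ of nontrivial
subgroups of $S$ such that

$(1)$ every $\X$-maximal subgroup $H$ of $\Aut(S)$ has a normal subgroup that
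belongs to $\B(S)$;

$(2)$ for every $x$, the members of $\B(S)$ of order at most $x$ fall into at
most $x^a$ classes under conjugation by $S$.

Moreover, if $S$ is alternating or of Lie type, then its degree or rank is at
most $|H\cap S|^a$ for every such $H$.
\end{Theo}

Our proof gives a large value of $c$, which we have not computed. Example 1
shows that $c\ge1$, and we know of no example forcing more.

\begin{Conj}
Theorem {\rm\ref{Main}} holds with $c=1$.
\end{Conj}

In the setting of Corollary \ref{MaxCor} this is Wall's conjecture for simple
groups, see \cite{LPS}.

Several ingredients of the proof are known. The passage to simple groups
through normalizers goes back to Wielandt (see \cite{Wie,GR}). For groups of
bounded rank we follow \cite{LMS} in combining Martin's finiteness theorem with
the Lang--Steinberg theorem, and we add a degree estimate that makes the bound
polynomial. For classical groups we adapt the method of Jordan, Suprunenko and
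Aschbacher, which starts from a maximal abelian normal subgroup.

\section{Notation and preliminary results}

From now on groups are finite, except for algebraic groups, which are printed
in bold. We fix a complete class $\X$ and let $\pi$ be the set of primes
dividing the orders of its members. Every solvable $\pi$-group lies in $\X$. A
group is {\it $\X$-separable} if it has a subnormal series whose factors are
$\X$-groups or $\pi'$-groups. Constants implied by $O(\cdot)$ are absolute.

Let $A\unlhd G$. Adapting a term from \cite{VR08}, we call $H\cap A$ a {\it
$G$-induced subgroup} of $A$ whenever $H$ is $\X$-maximal in $G$. An {\it
$A$-class} is a class under conjugation by $A$.

We use the following consequences of the classification. A nonabelian simple
group $T$ is $2$-generated, its Schur multiplier has order less than $|T|$, and
its outer automorphism group is solvable. There are at most two simple groups
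of any order \cite{KLST}. An almost simple group is $3$-generated \cite{DVL}. A
group $L$ has $O(|L|^{3/2})$ maximal subgroups \cite{LPS}.

We also use the fact that at most $y^2$ sequences of integers greater than $1$
have product $y$. This follows by induction from $\sum_{d\ge2}d^{-2}<1$.

\begin{Lemma}\label{base}
Let $H$ be $\X$-maximal in $G$, and let $L\le G$ be normalized by $H$.

$(1)$ If $L\in\X$, then $L\le H$.

$(2)$ If $L$ is $\X$-separable, then $H\cap L$ is a $\pi$-Hall subgroup of $L$,
and all $\pi$-Hall subgroups of $L$ are conjugate.

$(3)$ {\em (Wielandt--Hartley, mod CFSG)} $N_L(H\cap L)/(H\cap L)$ is a
$\pi'$-group. In particular, $H\cap L\ne1$ unless $L$ is a $\pi'$-group.
\end{Lemma}

\begin{proof}
The subgroup $H$ is $\X$-maximal in $HL$, and $L\unlhd HL$. In (1) we have
$HL\in\X$. In an $\X$-separable group all $\pi$-subgroups lie in $\X$, and the
$\pi$-maximal subgroups are conjugate $\pi$-Hall subgroups by Chunikhin's
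theorem (see \cite{Hall}) and the odd order theorem. Applying this to $HL$ and
$L$ gives (2). For (3) see \cite[Theorem~1]{RSV}.
\end{proof}

\begin{Lemma}\label{quot}
Let $N\le A$ be normal subgroups of $G$, with $N$ $\X$-separable. If $H$ is
$\X$-maximal in $G$, then $HN/N$ is $\X$-maximal in $G/N$. The map $U\mapsto
UN/N$ induces an injection from the $A$-classes of $G$-induced subgroups of $A$
to the $A/N$-classes of $G/N$-induced subgroups of $A/N$.
\end{Lemma}

\begin{proof}
If $HN\le L\le G$ and $L/N\in\X$, then $H$ is a $\pi$-Hall subgroup of $L$ by
Lemma \ref{base}(2), so $L=HN$. For $U=H\cap A$ we have $UN=HN\cap A$. By Lemma
\ref{base}(2) again, $U=H\cap UN$ is a $\pi$-Hall subgroup of $UN$, so $UN$
determines $U$ up to conjugacy in $A$.
\end{proof}

\begin{Lemma}\label{prod}
Let $N=S_1\times\dots\times S_m$ be a normal subgroup of $G$, where the $S_i$
are nonabelian simple, and let $H$ be $\X$-maximal in $G$. Let $K_i$ be an
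$\X$-maximal subgroup of $\Aut(S_i)$ containing the image of $N_H(S_i)$. Then
$H\cap S_i=K_i\cap S_i$ and $H\cap N=\prod_i(H\cap S_i)$.
\end{Lemma}

\begin{proof}
Since $N_H(S_i)$ normalizes $K_i\cap S_i$, distinct $H$-conjugates of $K_i\cap
S_i$ lie in distinct factors. They generate an $H$-invariant $\X$-group, so
$K_i\cap S_i\le H$. On the other hand, $K_i\cap S_i$ contains the projection of
$H\cap N$ to $S_i$.
\end{proof}

\head{Example 1.} Let $G=\Sym_n$, $n\ge5$, and let $\pi$ consist of the primes
$p$ with $n/2<p\le n$. A nontrivial $\pi$-subgroup of $G$ has square-free
order, so it normalizes the subgroup generated by a $p$-cycle for some
$p\in\pi$. That normalizer has order $p(p-1)(n-p)!$, whose $\pi$-part is $p$.
So $G$ has $|\pi|\sim n/(2\ln n)$ classes of $\pi$-maximal subgroups, all of
order at most $n$. Hence $c\ge1$ in Theorem \ref{Main}.

\head{Example 2.} Polynomial growth also occurs for a fixed $\pi$. The group
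$\GL_3(2)$ has two classes of $\{2,3\}$-Hall subgroups. Its $m$th direct power
has $2^m$ classes of them, and their order is $24^m$.

\head{Example 3.} Let $r_1=2,r_2,\dots,r_k$ be distinct primes, let
$G=\SL_2(2^{r_1\cdots r_k})$ and $H_i=\SL_2(2^{r_i})\le G$. Let $\pi$ be the
set of primes dividing $|H_1|\cdots|H_k|$. By Dickson's theorem, a subgroup
properly containing $H_i$ is isomorphic to $\SL_2(2^e)$ with $e$ composite. Its
order is divisible by a primitive prime divisor of $2^{2e}-1$, which is not in
$\pi$. So the $H_i$ are $k$ nonconjugate $\pi$-maximal subgroups, while
$|H_1|=60$.

\medskip

A subgroup of a connected reductive group $\bG$ is {\it $\bG$-completely
reducible} if, whenever it lies in a parabolic subgroup, it lies in a Levi
subgroup of that parabolic subgroup. We work over $\ov{\F}_p$ and need three
facts about a finite subgroup $E=\langle x_1,\dots,x_d\rangle$ of $\bG$.

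\begin{itemize}
\item[(A)] $E$ is $\bG$-completely reducible if and only if the orbit of
$(x_1,\dots,x_d)$ under conjugation is closed in $\bG^d$. This holds whenever
$p\nmid|E|$. See \cite{BMR}.
\item[(B)] The variety of homomorphisms $E\to\bG$ contains only finitely many
closed $\bG$-orbits \cite{Martin}.
\item[(C)] If $\bG$ is simple and $E$ is not $\bG$-completely reducible, then
some proper parabolic subgroup is invariant under every abstract automorphism
of $\bG$ that permutes the parabolic subgroups and preserves $E$. This is Tits'
Center Conjecture, whose proof was completed in \cite{RC}, applied to the
subcomplex of the building fixed by $E$. See also \cite{LMS}.
\end{itemize}

\begin{Lemma}\label{cr}
Let $\bG$ be a simple adjoint algebraic group of rank at most $8$ with a
Steinberg endomorphism $\sigma$, and let $E\ne1$ be a $d$-generated group. Then
the $\bG$-completely reducible subgroups of $\bG^\sigma$ isomorphic to $E$ fall
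into at most $|E|^{O(d)}$ $\bG^\sigma$-classes.
\end{Lemma}

\begin{proof}
The groups $\bG$ come from finitely many Chevalley group schemes over $\mathbb
Z$. So there are absolute constants $b$ and $\delta$ such that $\bG$ is a
subgroup of $\SL_b$ defined in the space of all $b\times b$ matrices by
equations of degree at most $\delta$.

Let $x_1,\dots,x_d$ generate $E$. For each $g\in E$ choose a positive word
$w_g$ in the $x_i$ of length less than $|E|$ representing $g$, with $w_1$
empty. The variety $Y\subseteq\bG^d$ of homomorphisms $E\to\bG$ is given by the
equations $w_g(y)y_i=w_{gx_i}(y)$, of degree at most $|E|$. By B\'ezout's
inequality, equations of degree at most $e$ in $m$ variables define a set with
at most $e^m$ irreducible components. So $Y$ has at most
$\max(\delta,|E|)^{db^2}$ components.

Every orbit in $Y$ has a closed orbit in its closure. By (B), an invariant
regular function on $Y$ therefore takes finitely many values, and so it is
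constant on each component. Since invariant functions separate closed orbits,
there are at most as many closed orbits as components.

The stabilizer $\mathbf C$ of a point of $Y$ is the intersection of $\bG$ with
a linear subspace, so $|\mathbf C:\mathbf C^\circ|\le\delta^{b^2}$. By the
Lang--Steinberg theorem, the $\sigma$-fixed points of one $\bG$-orbit form at
most $\delta^{b^2}$ orbits under $\bG^\sigma$. The lemma now follows from (A).
\end{proof}

As usual, $F(M)$ and $F^*(M)$ are the Fitting and the generalized Fitting
subgroup of $M$.

\begin{Lemma}\label{central}
Fix a cyclic group $Z_0$ and an integer $y\ge1$. Consider the groups $M=F^*(M)$
such that $Z(M)$ is cyclic and contains $Z_0$, $F(M)$ has class at most $2$,
and $|M:Z_0|=y$. Up to isomorphisms that fix $Z_0$ pointwise, there are at most
$y^{O(1)}$ such groups.
\end{Lemma}

\begin{proof}
Put $Y=Z(M)=Z(F(M))$. The extension $Z_0\le Y$ is determined by $|Y:Z_0|$,
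because automorphisms of $Z_0$ extend to $Y$. Commutation is a nondegenerate
alternating pairing on the abelian group $F(M)/Y$ with values in a cyclic
group. Hence $F(M)/Y$ is an orthogonal direct product of groups of the form
$C_e\times C_e$.

Taking the components of $M$ into account, we get $M/Y=T_1\times\dots\times
T_m$, where each $T_j$ is nonabelian simple or of the form $C_e\times C_e$ with
$e>1$, and the preimages of distinct $T_j$ commute. So $M$ is determined by
$Y$, the groups $T_j$, and one element of each $H^2(T_j,Y)$. There are
$y^{O(1)}$ choices for the sequence $|Y:Z_0|,|T_1|,\dots,|T_m|$, and at most
three groups $T_j$ of each order. Finally, $Y$ is cyclic and the Schur
multiplier of $T_j$ has order at most $|T_j|$, so $|H^2(T_j,Y)|\le|T_j|^2$ by
the universal coefficient theorem.
\end{proof}

We next fix notation for a simple classical group $S$ of rank greater than $8$
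and characteristic $p$. Let $V$ be its natural module, of dimension $n$ over
the field $\F$. For $p=2$ we regard orthogonal groups of odd dimension as
symplectic. Let $I$ be the full isometry group of $V$, with $I=\GL(V)$ in the
linear case. Let $Z$ be the group of scalars in $I$, and let a bar denote
images in $I/Z$. Then $S\le\ov I\le\Aut(S)$, and $\ov I/S$ is abelian of order
at most $n$.

If $V$ carries a form, let $\Lambda=\End_\F(V)$ and let $*$ be the adjoint map.
In the linear case let $\Lambda=M_n(\F)\times M_n(\F)$, put
$(x,y)^*=(y^t,x^t)$, identify $g\in I$ with $(g,(g^t)^{-1})$, and let $\Lambda$
act on $V$ through its first factor. Put $I^+=\{g\in\Lambda\mid gg^*=1\}$. Then
$I=I^+$, except that $I^+=\Sp(V)$ when $S$ is orthogonal and $p=2$.

The automorphisms of $S$ come from semisimilarities and, in the linear case,
the inverse transpose map \cite[Theorem~2.1.4]{KL}. The latter corresponds to
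interchanging the two factors of $\Lambda$. Thus $\Aut(S)$ acts on $\Lambda$ by
semilinear ring automorphisms that commute with $*$ and preserve $I$, and $\ov
I$ acts by conjugation. For $Q\le I$ we write $\F[Q]$ for the span of $Q$ in
$\Lambda$. It is a $*$-invariant subalgebra, and it is semisimple exactly when
$Q$ is completely reducible on $V$.

\begin{Lemma}\label{forms}
Let $Q\le I$ be completely reducible on $V$.

$(1)$ If some irreducible $\F Q$-module occurs in $V$ at least $2m+2$ times,
then $C_I(Q)$ has a subgroup isomorphic to $\Sym_m$.

$(2)$ If $\F[Q]$ has $t$ minimal $*$-invariant central idempotents, then the
subgroups of $I$ conjugate to $Q$ in $\GL(V)$ fall into at most $2^t$
$I$-classes.
\end{Lemma}

\begin{proof}
Both claims are clear in the linear case, so let $V$ carry a form. The
centralizer $\Lambda'$ of $Q$ in $\Lambda$ is semisimple and $*$-invariant, and
it has the same center as $\F[Q]$. A constituent of multiplicity $k$ gives a
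simple component $M_k(\F')$ of $\Lambda'$, where $\F'$ is a finite field.
Either $*$ interchanges this component with another one, or $*$ acts on it as
the adjoint map of a nondegenerate symmetric, alternating or Hermitian form.

We first prove both claims with $I^+$ in place of $I$. The group $C_{I^+}(Q)$
contains $\GL_k(\F')$ or the isometry group of that form. If $k\ge2m+2$, the
form has $m$ pairwise orthogonal isometric nondegenerate subspaces of dimension
$1$ or $2$. In both cases we obtain $\Sym_m$.

Suppose that $g\in\GL(V)$ and $Q^g\le I^+$. Then $gg^*$ is a $*$-fixed unit of
$\Lambda'$. If $g_1g_1^*=yg_2g_2^*y^*$ for a unit $y$ of $\Lambda'$, then
$u=(yg_2)^{-1}g_1$ lies in $I^+$ and $Q^{g_1}=Q^{g_2u}$. So it suffices to
count the $*$-fixed units of $\Lambda'$ up to the equivalence $z\sim yzy^*$. A
pair of interchanged components has one class. In a $*$-invariant component the
classes correspond to the isometry classes of nondegenerate forms of a fixed
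dimension and kind (symmetric, skew-symmetric or Hermitian). Over a finite
field there are at most two of these. This gives the bound $2^t$.

Now let $S$ be orthogonal and $p=2$. We have $V=C_V(Q)\perp[V,Q]$. Two
$Q$-invariant quadratic forms on $[V,Q]$ with the same polar form differ by the
square of a $Q$-invariant linear functional, so they coincide. Hence, for a
nontrivial constituent, the subgroup $\Sym_m$ found above lies in $I$. For the
trivial constituent we permute $m$ pairwise orthogonal hyperbolic planes in
$C_V(Q)$ instead. This proves (1).

If $u\in I^+$ and $Q^u\le I$, the same remark shows that $u$ maps $[V,Q]$ onto
$[V,Q^u]$ preserving the quadratic form. By Witt's theorem, $u$ can be changed
on $C_V(Q)$ so that it lies in $I$, and this does not change $Q^u$. So
completely reducible subgroups of $I$ that are conjugate in $I^+$ are conjugate
in $I$, which proves (2).
\end{proof}

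\section{Proof of Theorem \ref{Simple}}

Call a set of nontrivial subgroups of $S$ {\it thin} if it is
$\Aut(S)$-invariant and, for all $x\ge2$, its members of order at most $x$ fall
into $x^{O(1)}$ $S$-classes. Let $H$ be $\X$-maximal in $\Aut(S)$ and put
$U=H\cap S$. By Lemma \ref{base}(3), $U\ne1$. We shall find a normal subgroup
of $H$ in one of at most three thin sets that do not depend on $H$, and their
union will be $\B(S)$. The bound on the degree or rank is obtained along the
way.

For any finite list of simple groups we may take all nontrivial subgroups. So
we assume that either $S=\Alt_n$ with $n\ge7$, or $S=O^{p'}(\bG^\sigma)$ for a
simple adjoint algebraic group $\bG$ of rank $l$ in characteristic $p$.

\head{Case 1: $S=\Alt_n$.} Here $H\le\Sym_n$. By Lemma \ref{base}(1), $H$ is
the direct product of the groups it induces on its orbits, so it moves at most
$|H|$ points. If a prime $r$ divides $|H|$, then $H$ fixes fewer than $r$
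points, since otherwise we could adjoin an $r$-cycle to it. Hence
$n\le2|H|\le4|U|$.

Some orbit of $H$ has length at least $3$. Otherwise $H$ would be a nontrivial
abelian $2$-group, properly contained in a Sylow $2$-subgroup. Let
$\Delta_1,\dots,\Delta_t$ be a system of minimal blocks of size greater than
$1$ in this orbit, possibly with $t=1$. The stabilizer of $\Delta_i$ in $H$
induces a primitive $\X$-group on $\Delta_i$. Let $M_i\le\Sym(\Delta_i)$ be its
socle. Then $M=M_1\times\dots\times M_t$ is an $H$-invariant $\X$-group, so
$M\unlhd H$. Since $|M|\ge3$, the subgroup $B=M\cap S$ is nontrivial, and
$|M|\le2|B|$.

We claim that the set of all subgroups $B$ obtained in this way is thin. The
class of $M$ in $\Sym_n$ splits into at most two $S$-classes. It is determined
by $t$ and by the permutation group $M_1\simeq T^k$, where $T$ is simple. By
the O'Nan--Scott theorem \cite{LPSaxl}, a point stabilizer in $T^k$ is, up to
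an automorphism of $T^k$, one of the following:
\begin{itemize}
\item the trivial subgroup;
\item a product of diagonal subgroups, for a partition of the $k$ factors into
parts of equal size;
\item $(T\cap Y)^k$, where $Y$ is a maximal subgroup of an almost simple group
$L$ with socle $T$.
\end{itemize}
We have $|\Aut(T)|\le|T|^2$, so there are at most $|T|^6$ choices for $L$, and
then $O(|T|^3)$ for $Y$. Thus $|B|\le x$ leaves $x^{O(1)}$ possibilities for
all these data.

\head{Case 2: $S$ is of Lie type and $R=O_p(U)\ne1$.} Then $p\in\pi$, so the
$H$-invariant subgroup $O_p(N_S(R))$ lies in $U$ and therefore equals $R$. By
the Borel--Tits theorem \cite[\S3.1]{GLS}, $N_S(R)$ is a parabolic subgroup
with unipotent radical $R$. The nontrivial unipotent radicals fall into at most
$2^l$ classes, and each has order at least $2^{l/2}$. So they form a thin set,
and $2^l\le|U|^2$.

\head{Case 3: $O_p(U)=1$ and $l\le8$.} Let $E\simeq T^k$, with $T$ simple, be a
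minimal normal subgroup of $H$ contained in $U$. Suppose that $E$ is not
$\bG$-completely reducible. Then $p\in\pi$ by (A). Every automorphism of $S$
extends to an abstract automorphism of $\bG$ that permutes the parabolic
subgroups \cite[\S2.5]{GLS}. By (C), some proper parabolic subgroup $\mathbf P$
is invariant under $\sigma$ and under the extensions of the elements of $H$.
Then $R_u(\mathbf P)^\sigma$ is a nontrivial $H$-invariant $p$-subgroup of $S$.
By Lemma \ref{base}(1) it lies in $O_p(U)$, a contradiction.

So $E$ is $\bG$-completely reducible. Some prime $r\ne p$ divides $|T|$, and
$C_r^k$ is diagonalizable in $\SL_b$, where $b$ is the constant from the proof
of Lemma \ref{cr}. Hence $k\le b$, and $E$ has at most $2b$ generators. There
are $O(x)$ isomorphism types of such groups $E$ of order at most $x$, and
$|\bG^\sigma:S|\le9$. By Lemma \ref{cr}, the subgroups $E$ arising in this case
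form a thin set.

\head{Case 4: $O_p(U)=1$ and $l>8$.} Now $S$ is classical, and we use the
notation introduced before Lemma \ref{forms}. We treat symplectic groups before
orthogonal ones.

Write $Z=Z_\pi\times Z_{\pi'}$. By the Schur--Zassenhaus theorem, the preimage
of $H\cap\ov I$ in $I$ is $J\times Z_{\pi'}$, where $J$ is an $H$-invariant
$\X$-group containing $Z_\pi$. By Lemma \ref{base}(1), every $H$-invariant
$\X$-subgroup of $I$ lies in $J$. Such a subgroup is normal in $J$, because
$\ov J\le H$.

\step1{We may assume that $J$ is completely reducible on $V$.}

Suppose not. Then $p\in\pi$ by Maschke's theorem. Let $\mathfrak n$ be the last
nonzero power of the Jacobson radical of $\F[J]$. It is invariant under $H$ and
$*$, and $\mathfrak n^2=0$. In the linear case, the normalizer of
$\Lambda\mathfrak n$ in $I$ is the stabilizer of the flag $0<V\mathfrak
n\le\ker\mathfrak n<V$. In the other cases $W=V\mathfrak n$ is a nonzero
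$H$-invariant subspace with $W\le W^\perp$. If $S$ is orthogonal and $p=2$, the
singular vectors of $W$ form a subspace of codimension at most $1$.

So either $H$ normalizes a proper parabolic subgroup of $S$, or $S$ is
orthogonal, $p=2$ and $W$ is a nonsingular $1$-space. The first alternative
contradicts $O_p(U)=1$, as in Case 3.

In the second, $H$ normalizes the stabilizer $L\simeq\Sp_{n-2}(\F)$ of $W$ in
$S$, and $U\le L$. The theorem is already known for the simple group $L$. By
Lemma \ref{prod}, applied in $HL$, some member of $\B(L)$ is normal in $H$, and
$l-1\le|U|^{O(1)}$. The stabilizers $L$ of nonsingular $1$-spaces are conjugate
in $S$, so the union of the corresponding sets $\B(L)$ is thin. This disposes
of the second alternative.

\smallskip
By (1) and Clifford's theorem, all normal subgroups of $J$ are completely
reducible. Let $D$ be a maximal $H$-invariant abelian subgroup of $J$, and put
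$$M=F^*(C_J(D)).$$

\step2{$Z_\pi\le D=Z(M)=C_J(M)$, and $F(M)$ has class at most $2$.}

We have $D\le Z(M)$, so the maximality of $D$ gives $Z_\pi\le D=Z(M)$. Also
$C_J(M)\le C_J(D)$, and a generalized Fitting subgroup contains its
centralizer, so $C_J(M)=Z(M)$. Suppose that $F(M)$ has class $k\ge3$. Then the
$(k-1)$st term of its lower central series is abelian and noncentral. Its
product with $D$ contradicts the maximality of $D$.

\step3{$M=M_1\times\dots\times M_t$ and $V=C_V(M)\oplus V_1\oplus\dots\oplus
V_t$, where $M_i\ne1$ acts faithfully on $V_i$ and trivially on the other
summands. Each $V_i$ has at most two nonisomorphic irreducible constituents,
and $Z(M_i)$ is cyclic. The algebra $\F[M]$ has at most $t+1$ minimal
$*$-invariant central idempotents.}

Let $e_i$ run over the minimal $*$-invariant central idempotents of $\F[M]$.
Then $V$ is the direct sum of the spaces $V_i=Ve_i$, and this sum is orthogonal
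if $V$ carries a form. So $M_i=\{ge_i+1-e_i\mid g\in M\}$ is a subgroup of $I$
and a homomorphic image of $M$.

Since $H$ permutes the $e_i$, the direct product $\widetilde M$ of the $M_i$ is
an $H$-invariant $\X$-group. Hence $\widetilde M\unlhd J$. Moreover $\widetilde
M$ contains $M$, centralizes $D$, and satisfies $\widetilde M=F^*(\widetilde
M)$. Therefore $\widetilde M=M$.

Each $\F[M]e_i$ is simple, or is the sum of two simple algebras interchanged by
$*$. In the second case the two irreducible modules have the same kernel,
because $g^*=g^{-1}$ for $g\in M$. So $M_i$ has a faithful irreducible module,
and its center is cyclic. Finally, $M_i=1$ only when $V_i=C_V(M)$, and we omit
this index. Note that $t\ge1$, since $J\ne1$.

\step4{$C_I(M)/D$ is a $\pi'$-group, and each irreducible constituent of $V_i$
has multiplicity at most $6|M_i|$.}

By (2), the $H$-invariant subgroup $\ov{C_I(M)}$ meets $H$ in its central
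subgroup $\ov D$. The first claim follows from Lemma \ref{base}(3). Let $r$ be
a prime divisor of $|M_i|$ and put $m=\max(5,r)$. As $r\in\pi$ and $D$ is
abelian, $C_I(M)$ does not contain $\Alt_m$. By Lemma \ref{forms}(1), all
multiplicities are at most $2m+1\le6|M_i|$.

\smallskip
We need a subgroup of $S$ whose order is comparable with $|\ov M|$, and $\ov
M\cap S$ might be too small. So we put
$$B_0=\ov M\cap S,\qquad B=B_0\,C_U(B_0).$$
Then $B\unlhd H$ and $C_U(B)\le B$. In particular $B\ne1$.

\step5{The $S$-class of $B$ is determined by $M$.}

The subgroup $\Sigma=N_S(\ov M)\cap C_S(B_0)$ depends only on $M$. It is
$H$-invariant, and $H\cap\Sigma=C_U(B_0)$. We have $[\ov
M,\Sigma,\Sigma]\le[B_0,\Sigma]=1$, so $\Sigma'$ centralizes $\ov M$ by the
three subgroups lemma. If $\Sigma_1$ is the preimage of $\Sigma'$ in $I$, then
$[M,\Sigma_1,\Sigma_1]\le[Z,\Sigma_1]=1$. The same lemma now gives
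$\Sigma''\le\ov{C_I(M)}$.

By (4), $\Sigma$ is therefore $\X$-separable. By Lemma \ref{base}(2),
$C_U(B_0)$ is a $\pi$-Hall subgroup of $\Sigma$, and all such subgroups are
conjugate in $\Sigma$. Since $\Sigma$ centralizes $B_0$, the claim follows.

\step6{$n\le6|B|^2$ and $|\ov M|\le6|B|^3$.}

Since $H\cap C_S(B)=Z(B)$, Lemma \ref{base}(3) shows that $C_S(B)/Z(B)$ is a
$\pi'$-group. Let $Q$ be the preimage of $B$ in $J$. Let $r$ be a prime divisor
of $|B|$ and put $m=\max(5,r)$. A subgroup $\Alt_m$ of $C_I(Q)$ would embed in
$C_S(B)/Z(B)$, because $\ov I/S$ is abelian, and this is impossible. By Lemma
\ref{forms}(1), each irreducible constituent of $Q$ on $V$ has multiplicity at
most $2m+1\le6|B|$.

The dimensions of the distinct constituents add up to at most the dimension of
the span of $Q$ in $\End_\F(V)$, which is at most $|B|$. Hence $n\le6|B|^2$.
Finally, $|\ov M|\le|\ov I:S|\,|B_0|\le n|B|$.

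\step7{The subgroups $B$ obtained from all choices of $H$ and $D$ form a thin
set.}

The set is $\Aut(S)$-invariant by construction. Suppose that $|B|\le x$. Each
$M_i$ contains a copy of $Z_\pi$ acting by scalars on $V_i$. Put
$y_i=|M_i|/|Z_\pi|$. Then
$$y_1|M_2|\cdots|M_t|=|\ov M|\le6x^3.$$
All factors after the first exceed $1$. So there are $x^{O(1)}$ possibilities
for the sequence of factors, and $2^t\le12x^3$.

Fix this sequence. By (2), (3) and Lemma \ref{central}, there are $y_i^{O(1)}$
possibilities for $M_i$ together with its copy of $Z_\pi$. The irreducible $\F
M_i$-modules on which this copy acts by the prescribed scalars are modules over
an algebra of dimension $y_i$, so there are at most $y_i$ of them. The module
$V_i$ is given by at most two of these and their multiplicities. The
multiplicities are at most $n\le6x^2$ for $i=1$, and at most $6|M_i|$ for
$i\ge2$ by (4).

These data determine $M$ up to conjugacy in $\GL(V)$, and the number of choices
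for them is at most
$$\bigl(x\,y_1|M_2|\cdots|M_t|\bigr)^{O(1)}=x^{O(1)}.$$
By Lemma \ref{forms}(2), each choice gives at most $2^{t+1}$ $I$-classes of
subgroups $M$. By (5), each of those gives at most $|\ov I:S|\le6x^2$
$S$-classes of subgroups $B$. This proves (7).

\smallskip
Since (6) also bounds the rank, the proof of Theorem \ref{Simple} is complete.

\section{Proof of Theorem \ref{Main}}

Put $c=a+2$, where $a$ is the constant of Theorem \ref{Simple}. For $A\unlhd G$
let
$$\nu(G,A)=\sum_U|U|^{-c},$$
where $U$ runs over representatives of the $A$-classes of $G$-induced subgroups
of $A$. We prove that
\begin{equation}\tag{$*$}
\nu(G,A)\le1.
\end{equation}
The theorem is the case $A=G$. Take a counterexample to $(*)$ with $|A|$ least.
Then $A\ne1$, so $A$ contains a minimal normal subgroup $N$ of $G$.

\step1{$N=S_1\times\dots\times S_m$, where the $S_i$ are isomorphic to a
nonabelian simple group $S$ that is not a $\pi'$-group.}

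Otherwise $N$ is $\X$-separable. Since $|U|\ge|UN/N|$, Lemma \ref{quot} then
gives $\nu(G,A)\le\nu(G/N,A/N)\le1$.

\smallskip
Transfer $\B(S)$ to each $S_i$ by an isomorphism. The resulting set $\B(S_i)$
does not depend on the isomorphism. Let $\B$ be the set of all products
$B_1\times\dots\times B_m$ with $B_i\in\B(S_i)$, and let $\B_0$ be a set of
representatives of its $N$-classes.

\step2{Every $\X$-maximal subgroup $H$ of $G$ has a normal subgroup in $\B$.}

Take one factor $S_i$ from each $H$-orbit on $\{S_1,\dots,S_m\}$, and choose
$K_i$ as in Lemma \ref{prod}. By Theorem \ref{Simple}, $K_i$ has a normal
subgroup $B_i\in\B(S_i)$. Then $B_i\le K_i\cap S_i\le H$, and $N_H(S_i)$
normalizes $B_i$. So each factor of $N$ contains exactly one of the
$H$-conjugates of the chosen subgroups $B_i$. The product of these conjugates
is the required subgroup.

\step3{$\nu(G,A)\le\sum_{B\in\B_0}|B|^{-c}$.}

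By (2), every $A$-class of $G$-induced subgroups has a member $U=H\cap A$,
where $H$ is $\X$-maximal and $B\unlhd H$ for some $B\in\B_0$. Then $H/B$ is
$\X$-maximal in $N_G(B)/B$, and it meets $N_A(B)/B$ in $U/B$. For fixed $B$,
the class of $U/B$ in $N_A(B)/B$ determines the $A$-class of $U$. Hence
$$\nu(G,A)\le\sum_{B\in\B_0}|B|^{-c}\,\nu\bigl(N_G(B)/B,\,N_A(B)/B\bigr).$$
Since $B\ne1$, we have $|N_A(B)/B|<|A|$. So each value of $\nu$ on the right is
at most $1$.

\step4{$\nu(G,A)<1$, a contradiction.}

An $N$-class in $\B$ is a product of $S_i$-classes in the sets $\B(S_i)$. By
(3) and Theorem \ref{Simple}(2),
$$\nu(G,A)\le\Bigl(\sum_{x\ge2}x^{a}x^{-c}\Bigr)^m
=\Bigl(\sum_{x\ge2}x^{-2}\Bigr)^m<1.$$
This proves $(*)$ and Theorem \ref{Main}.

\section{Proof of Theorem \ref{One}}

In this section {\it bounded} means bounded in terms of $h$ and $s$. Call a
group {\it restricted} if its nonabelian composition factors have order at most
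$s$. Let $H_0$ be an $\X$-maximal subgroup of $G$ of order at most $h$.

By Lemma \ref{quot}, we may factor out the largest normal $\X$-separable
subgroup of $G$. Then the socle of $G$ is $N=S_1\times\dots\times S_m$, where
the $S_i$ are nonabelian simple and are not $\pi'$-groups, and $C_G(N)=1$.

\step1{$m$ is bounded, and each $S_i$ has bounded order or is of Lie type of
bounded rank.}

By Lemma \ref{prod}, $H_0\cap S_i$ is an $\Aut(S_i)$-induced subgroup of $S_i$.
It is nontrivial by Lemma \ref{base}(3), so $2^m\le h$. The second claim
follows from the last assertion of Theorem \ref{Simple}.

\smallskip
In the next two steps $S=O^{p'}(\bG^\sigma)$ is a simple group of Lie type of
bounded rank. Let $K$ be $\X$-maximal in $\Aut(S)$, and suppose that $U=K\cap
S$ is restricted. Put $R=O_p(U)$ and $P=N_S(R)$. As in Case 2 of Section 2,
$P=S\cap\mathbf P$ and $R=R_u(\mathbf P)^\sigma$ for a $\sigma$-stable
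parabolic subgroup $\mathbf P$, where $\mathbf P=\bG$ if $R=1$. Put $\mathbf
L=\mathbf P/R_u(\mathbf P)$, and let $W$ be its Weyl group. Then $P/R$ has
bounded index in $\mathbf L^\sigma$.

\step2{$U/R$ has a characteristic subgroup $C$ of bounded index that lies in a
$\sigma$-stable maximal torus of $\mathbf L$.}

The group $\bG$ embeds in $\GL_b(\ov\F_p)$ with $b$ bounded. By the theorem of
Larsen and Pink \cite[Theorem~0.2]{LP}, $U$ has normal subgroups $U_3\le U_2\le
U_1$ such that $|U:U_1|$ is bounded, $U_1/U_2$ is a direct product of simple
groups of Lie type in characteristic $p$, $U_2/U_3$ is an abelian $p'$-group,
and $U_3$ is a $p$-group.

The factors of $U_1/U_2$ have order at most $s$, so the order of each is
divisible by a prime $r\le s$ other than $p$. A finite $r$-subgroup of
$\GL_b(\ov\F_p)$ is monomial, and so it has boundedly many generators. Hence
the number of factors is bounded. Thus $C_1=U_2R/R$ is an abelian normal
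$p'$-subgroup of $U/R$ of bounded index $j$. It has at most $b$ generators,
since $\mathbf L$ embeds in $\bG$.

By \cite[II.5.16]{SS}, an abelian $p'$-subgroup of $\mathbf L^\sigma$
normalizes a $\sigma$-stable maximal torus. Let $\mathbf T$ be such a torus for
$C_1$, and let $C$ be generated by the $j|W|$th powers of all elements of
$U/R$. Then $C\le C_1\cap\mathbf T$ and $|C_1:C|\le(j|W|)^b$.

\step3{The restricted $\Aut(S)$-induced subgroups of $S$ fall into boundedly
many $S$-classes.}

Let $B/R$ be the $\pi$-Hall subgroup of the center of $C_{P/R}(C)$. It contains
$C$, and $B$ is a $K$-invariant $\X$-group. So $B\le U$, and $|U:B|$ is
bounded.

There are boundedly many classes of parabolic subgroups $P$, and for each of
them at most $|W|$ $\mathbf L^\sigma$-classes of $\sigma$-stable maximal tori
$\mathbf T$. By the Bruhat decomposition, the centralizer in $\mathbf L$ of a
subset of $\mathbf T$ is generated by $\mathbf T$, some root subgroups and some
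cosets of $\mathbf T$ in its normalizer \cite[II.4.1]{SS}. So, given $P$ and
$\mathbf T$, there are boundedly many possibilities for $C_{P/R}(C)$. Hence the
subgroups $B$ fall into boundedly many $S$-classes.

Fix $B$. Then $K/B$ is $\X$-maximal in $N_{\Aut(S)}(B)/B$, and it meets the
normal subgroup $N_S(B)/B$ in the subgroup $U/B$ of bounded order. By $(*)$,
there are boundedly many classes of such subgroups $U/B$ in $N_S(B)/B$. This
proves (3).

\step4{As $H$ runs over the restricted $\X$-maximal subgroups of $G$, the
subgroups $H\cap N$ fall into boundedly many $N$-classes.}

By Lemma \ref{prod}, $H\cap N$ is the product of the $\Aut(S_i)$-induced
subgroups $H\cap S_i$. These are subnormal in $H$ and hence restricted. Now
apply (1) and (3).

\step5{For each $G$-induced subgroup $Y$ of $N$, the $\X$-maximal subgroups $H$
of $G$ with $H\cap N=Y$ lie in boundedly many classes.}

Every such $H$ is $\X$-maximal in $G_1=N_G(Y)$. Let $G_2$ be the kernel of the
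action of $G_1$ on $\{S_1,\dots,S_m\}$, and consider the series
$$1\le Y\le N_N(Y)\le G_2.$$
Its first factor lies in $\X$, and the second is a $\pi'$-group by Lemma
\ref{base}(3). The third is solvable, since it embeds in the product of the
outer automorphism groups of the $S_i$. So $G_2$ is $\X$-separable. By Lemma
\ref{quot}, the number of classes of $\X$-maximal subgroups of $G_1$ is at most
the number of subgroups of $G_1/G_2\le\Sym_m$, which is bounded by (1).

\smallskip
Steps (4) and (5) together prove Theorem \ref{One}.

\end{document}
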